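\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Conformal rigidity from boundary capacities]{Conformal rigidity of Lipschitz domains\\ from boundary capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

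\begin{document}

\begin{abstract}
We prove that a homeomorphism between the boundaries of two Lipschitz domains in $\R^n$, $n\ge3$, extends to a M\"obius transformation of the domains if and only if it preserves the conformal capacities of boundary condensers. This answers a question of Kopylov, which had been settled for polyhedra. The domains may be unbounded. If their boundaries are connected, it suffices to test condensers made of two topological discs.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism between two planar Jordan curves extends to a conformal or anticonformal map of their interiors exactly when it preserves the moduli of quadrilaterals. In electrical terms, the conformal type of a plate can be read off from the conductances between pairs of electrodes on its rim. We are concerned with the same question in space. There the governing equation is nonlinear, the Riemann mapping theorem is not available, and all conformal maps are M\"obius transformations.

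Let $n\ge3$ and $\HH:=\{x\in\R^n: x_n>0\}$. We call a domain $U\subsetneq\R^n$ \emph{Lipschitz} if every point of $\partial U$ lies in the image of a \emph{chart}, that is, of a bi-Lipschitz map $\Phi\colon B\to\R^n$, where $B$ is an open ball centered on $\partial\HH$ and $\Phi^{-1}(U)=B\cap\HH$. The boundary need not be a graph locally. It may be unbounded or disconnected, and the constants of the charts need not be uniform.

A \emph{boundary condenser} of $U$ is a pair $F=(F_0,F_1)$ of disjoint compact subsets of $\partial U$, called its \emph{plates}. Its \emph{conformal capacity} is
\begin{equation}\label{eq:cap}
\capacity(F;U):=\inf\Big\{\int_U|\nabla u|^n\dd x:\ u\in W^{1,n}_{\rm loc}(U),\ u=i\text{ near }F_i\text{ for }i=0,1\Big\}.
\end{equation}
This number equals the $n$-modulus of the family of paths joining the plates in $U$ \cite{Shlyk}, and is also known as the \emph{relative conformal modulus} of $F$. It is invariant under conformal maps. Kopylov \cite[Section 1]{Kop14} asked for the converse: must $U$ and $V$ be conformally equivalent if some homeomorphism $f\colon\partial U\to\partial V$ satisfies
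\begin{equation}\label{eq:pres}
\capacity(F;U)=\capacity(f(F);V)
\end{equation}
for all boundary condensers $F$?

We show that they must, and that the spatial analogues of quadrilaterals already suffice. Call $F$ \emph{elementary} if, for every component $S$ of $\partial U$ that meets $F_0\cup F_1$, the sets $F_0\cap S$ and $F_1\cap S$ are the images of two disjoint closed balls under a topological embedding $\R^{n-1}\to S$. This notion is preserved by homeomorphisms of the boundary. When $\partial U$ is connected, an elementary condenser consists of just two topological discs. Put $\widehat U:=U\cup\{\infty\}$ if $U$ contains the exterior of a ball, and $\widehat U:=U$ otherwise.

\begin{Theorem}[Conformal rigidity]\label{thm:main}
Let $U,V\subsetneq\R^n$, $n\ge3$, be Lipschitz domains and let $f\colon\partial U\to\partial V$ be a homeomorphism. The following are equivalent.
\begin{enumerate}
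\item[(a)] Equality \eqref{eq:pres} holds for all elementary condensers.
\item[(b)] Equality \eqref{eq:pres} holds for all boundary condensers.
\item[(c)] There is a M\"obius transformation $\cM$ with $\cM(\widehat U)=\widehat V$ and $\cM=f$ on $\partial U$.
\end{enumerate}
\end{Theorem}

The proof is completed in Section \ref{sec:proof} and has three parts: (1) an \emph{approximation} of continuous Dirichlet data by data with values $0$ and $1$, valid in both domains at once; (2) a \emph{cancellation} of the diverging capacities of the resulting condensers, which shows that $f$ preserves the $n$-Dirichlet energy of boundary data; (3) a \emph{volume comparison} for the $n$-harmonic extensions of the components of $f$. The main difficulty lies in (1). The two boundaries look alike at small scales only almost everywhere, and sets of zero area cannot be ignored in the Dirichlet problem. We therefore superpose many scales, each of which reduces the error by a fixed amount.

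The study of the problem was started in \cite{Kop07}, where Kopylov answered the question for two bounded convex polyhedra in dimension $n\ge4$. In \cite{Kop14} he removed convexity, again for $n\ge4$, treating in particular bounded polyhedra whose boundaries are connected manifolds. Aseev and Kopylov \cite{AK} settled the case of convex polyhedra in $\R^3$. These results are surveyed in \cite{Kop17,Kop19}. For $n\ge4$ the proofs show that $f$ is conformal on pieces of faces, apply Liouville's theorem within a face, and then compare dihedral angles. We know of no earlier result for general curved boundaries, even smooth ones. From these papers we take only the argument showing that $f$ is quasiconformal (Lemma \ref{lem:qc}).

The question is also related to the Calder\'on problem for the $p$-Laplacian, for which we refer to \cite{SZ} and to the recent rigidity result \cite{LL}. In that problem the domain is known and the whole Dirichlet-to-Neumann map is given. Here the domain is unknown, and only the voltages $0$ and $1$ can be applied.

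Several of our tools come from elsewhere. Half-space cell problems are the usual way to homogenize oscillating Dirichlet data, see \cite{BM,FZ}. The use of angle functions at jumps of $p$-harmonic boundary data is familiar from \cite{Bjorn}. Lemma \ref{lem:pos} is the iteration of De Silva and Savin \cite{DS}. The search for a ball of definite size on which a map is almost affine is in the spirit of \cite{BJLPS}. Finally, part (3) is a conformal version of Besicovitch's volume argument \cite{Bes}.

Section \ref{sec:prel} fixes the notation and gathers the boundary estimates we need. Parts (1), (2), and (3) occupy Sections \ref{sec:approx}, \ref{sec:energy}, and \ref{sec:proof}, respectively.

\section{Notation and preliminaries}\label{sec:prel}

We set $m:=n-1\ge2$, identify $\partial\HH$ with $\R^m$, and write $x=(x',x_n)$. For $z\in\R^m$ we let
\[
B'(z,r):=B(z,r)\cap\R^m,\quad B^+(z,r):=B(z,r)\cap\HH,\quad S^+(z,r):=\partial B(z,r)\cap\HH .
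\]
If $z$ is a boundary point of the domain of $u$, then ``$u\le s$ at $z$'' means $\limsup_{x\to z}u(x)\le s$. Lower bounds and equalities are read in the same way. A function is \emph{$n$-harmonic} if it is a continuous weak solution of $\operatorname{div}(|\nabla u|^{n-2}\nabla u)=0$. We freely use Harnack's inequality, the comparison principle, the strong maximum principle, and Perron's method \cite[Chapters 6, 7, 9]{HKM}, as well as interior $C^{1,\alpha}$ estimates \cite{Tol}. The value of the constant $C$ may vary from one occurrence to the next.

\subsection{Normalization}\label{subs:norm}
In Theorem \ref{thm:main}, (b) trivially implies (a). Also (c) implies (b), because the $n$-energy is conformally invariant and points have zero $n$-capacity. \emph{From now on we assume} (a).

Both domains have exterior points. After inversions at such points and translations, $\widehat U$ and $\widehat V$ become bounded domains, again denoted by $U$ and $V$, and $\infty$ is sent to $0$. If the original boundaries are unbounded, then $0\in\partial U\cap\partial V$, and $f$, being proper, extends to a homeomorphism with $f(0)=0$. Otherwise $0\notin\partial U\cup\partial V$. In both cases
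\[
X:=\partial U\setminus\{0\}
\]
is dense in $\partial U$, and charts exist at all points of $X$ and of $f(X)$. The letter $D$ stands for either $U$ or $V$. Points, sets, and functions on $\partial U$ are transported to $\partial V$ by $f$ without change of notation.

\subsection{Potentials and boundary energies}
Let $F$ be a condenser with plates in $X$. Near $X$, functions in $W^{1,n}(D)$ extend across the boundary by reflection in charts, so they have quasicontinuous traces. By \cite[Theorem 4.5]{HKM}, the infimum in \eqref{eq:cap} is unchanged if we only require the trace to equal $i$ quasieverywhere on $F_i$. This constraint is convex and closed. Hence there is a minimizer with values in $[0,1]$, the \emph{potential} of $F$ in $D$. It is $n$-harmonic and equals $i$ at every point of the relative interior of $F_i$.

For $\phi\in C(\partial U)$ we define
\[
E_D(\phi):=\inf\Big\{\int_D|\nabla u|^n\dd x:\ u\in W^{1,n}(D)\cap C(D\cup X)\text{ bounded},\ u=\phi\text{ on }X\Big\}.
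\]
The functional $E_D^{1/n}$ is a seminorm where it is finite, and it vanishes on constants. All points of $X$ are regular for the Dirichlet problem, and $\{0\}$ has zero capacity. Thus the Perron solution $H_D\phi$ is the only bounded $n$-harmonic function in $D$ that equals $\phi$ on $X$ \cite[Corollary 6.2]{BBS}. It satisfies $|H_D\phi-H_D\psi|\le\max|\phi-\psi|$. Truncation and a logarithmic cut-off at $0$ show that any two competitors for $E_D(\phi)$ differ by an element of $W^{1,n}_0(D)$. Consequently $E_D(\phi)$, when finite, is attained by $H_D\phi$.

\subsection{Estimates near the boundary}
Let $\Phi$ be $\Lambda$-bi-Lipschitz. We call $u$ a \emph{$\Phi$-solution}, or just a solution, if $u\circ\Phi^{-1}$ is $n$-harmonic. Solutions are $\mathcal A$-harmonic in the sense of \cite{HKM}, with structure constants depending only on $n$ and $\Lambda$.

Suppose that $u$ is a solution, bounded above, in an open set $G\subset B^+(z,r)$, and that $u\le s$ on $\partial G\cap B(z,r)$. The extension of $(u-s)^+$ by zero is a subsolution in $B(z,r)$ that vanishes on half of this ball. Iterating the weak Harnack inequality, we get the standard decay estimate
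\begin{equation}\label{eq:decay}
u(x)-s\le C\Big(\frac{|x-z|}{r}\Big)^{\alpha}\sup_G(u-s)^+\qquad\text{for }x\in G,
\end{equation}
where $C,\alpha>0$ depend only on $n$ and $\Lambda$.

We refer to the following fact as \emph{compactness}. If $\Lambda$-bi-Lipschitz maps $\Phi_k$ converge locally uniformly to $\Phi$, then uniformly bounded $\Phi_k$-solutions in a half-ball have a subsequence converging locally uniformly to a $\Phi$-solution. By \eqref{eq:decay}, upper and lower bounds on open subsets of the flat boundary pass to the limit.

\begin{Lemma}[Hyperplanes are negligible]\label{lem:thin}
Let $u$ be a bounded solution in $B^+(z,r)$ and let $N$ be a finite union of affine hyperplanes of $\R^m$. If $u\le s$ on $B'(z,r)\setminus N$, then $u\le s$ at $z$.
\end{Lemma}

\begin{proof}
Let $\ell:=\limsup_{x\to z}u(x)$, and take $(z_k,h_k)\to z$ with $u(z_k,h_k)\to\ell$. Rescale the chart together with the function. By compactness, a subsequence of $u(z_k+h_k\,\cdot)$ converges to a solution $v$ in $\HH$ with $v\le\ell=v(e_n)$. Hence $v\equiv\ell$. Along a further subsequence, the sets $(N-z_k)/h_k$ miss a fixed disc. On that disc $v\le s$, so $\ell\le s$.
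\end{proof}

\begin{Lemma}[Positivity]\label{lem:pos}
There are $M\ge1$ and $\delta\in(0,1/4)$, depending only on $n$ and $\Lambda$, with the following property. Let $\mu>0$ and let $v\ge-\mu$ be a solution in $B^+(z,r)$. Assume that $v\ge0$ on $B'(z,r)$ and that $v\ge M\mu$ where $x_n\ge\delta r$. Then $v(z+te_n)>0$ for $0<t<r$.
\end{Lemma}

\begin{proof}
Let $x\in B^+(z,r/2)$ with $\delta r/2\le x_n<\delta r$. Harnack's inequality for $v+\mu$ in the ball of radius $\delta r$ about $x+\frac12\delta re_n$ gives $v(x)+\mu\ge2aM\mu$, where $a\in(0,1/2)$ does not depend on $\delta$. With $M:=1/a$ we obtain $v\ge Ma\mu$ in $B^+(z,r/2)\cap\{x_n\ge\delta r/2\}$. At the other points $x$ of $B^+(z,r/2)$, estimate \eqref{eq:decay} in $B^+(x',r/2)$ gives $-v(x)\le C\delta^\alpha\mu\le a\mu$, provided $\delta$ is small. So the hypotheses hold with $(r/2,a\mu)$ in place of $(r,\mu)$, and we iterate.
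\end{proof}

\subsection{Regularity of the boundary map}
Given $z\in X$, choose charts $\Phi_U$ of $U$ at $z$ and $\Phi_V$ of $V$ at $f(z)$. Near $\Phi_U^{-1}(z)$ in $\R^m$, set
\[
g:=\Phi_V^{-1}\circ f\circ\Phi_U .
\]

\begin{Lemma}[Quasiconformality]\label{lem:qc}
The map $g$ is quasiconformal.
\end{Lemma}

\begin{proof}
Fix $x$, and then $\rho>0$ so small that $\overline{B}(g(x),4\rho)$ lies in the domain of $\Phi_V$ and $B'(g(x),4\rho)$ lies in the image of $g$. For small $r$, let $r_-\le r_+<\rho$ be the minimum and the maximum of $|g(y)-g(x)|$ over $|y-x|=r$. Suppose that $r_-<r_+$. Let $K_0$ be the closure of $B'(g(x),r_-)$. Let $K_1$ be a closed disc of radius $\rho$ that touches $B'(g(x),r_+)$ from outside at a point $g(y)$ with $|y-x|=r$. The condenser $(\Phi_V(K_0),\Phi_V(K_1))$ is elementary, and a logarithmic test function bounds its capacity in $V$ by $C(\log(r_+/r_-))^{1-n}$.

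For small $r$, each $g^{-1}(K_i)$ contains a continuum of diameter at least $r$ in $\overline B(x,2r)$. A function on $B(x,3r)$ that equals $0$ and $1$ near two such continua has $n$-energy at least $c(n)>0$, by the Loewner estimate \cite[Chapters 8, 9]{Hei}. By even reflection, the capacity of the corresponding condenser of $U$ is bounded below. Now (a) bounds $r_+/r_-$ in terms of $n$ and the constants of the charts. This is the metric definition of quasiconformality \cite[Theorem 34.1]{Vai}.
\end{proof}

Since $m\ge2$, quasiconformal maps between open subsets of $\R^m$ are locally quasisymmetric, locally H\"older continuous, and of class $W^{1,m}_{\rm loc}$. They preserve null sets in both directions and have an invertible differential almost everywhere. Normalized families of uniformly quasisymmetric maps are compact. For all this see \cite{Hei,Vai}.

\section{Approximation by two-valued boundary data}\label{sec:approx}

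\subsection{Stripes}
For $\theta\in[0,1]$, let $\chi_\theta$ be the characteristic function of the set $\{x\in\R^m: x_1\in(0,\theta)+\Z\}$. Stripes suit our purpose because any linear image of this set is similar to it.

\begin{Lemma}[Cell problem]\label{lem:stripes}
There is exactly one $n$-harmonic function $w_\theta\colon\HH\to[0,1]$ that equals $\chi_\theta$ on $\R^m$ outside some locally finite union of hyperplanes. Moreover,
\begin{equation}\label{eq:tail}
|w_\theta(x)-\tau(\theta)|\le C(n)/x_n,
\end{equation}
where $\tau\colon[0,1]\to[0,1]$ is continuous, $\tau(0)=0$, and $\tau(1)=1$.
\end{Lemma}

\begin{proof}
If $\theta\in\{0,1\}$, Lemma \ref{lem:thin} and \eqref{eq:decay} with $r\to\infty$ give $w_\theta\equiv\theta$. Let $0<\theta<1$. By Lemma \ref{lem:thin}, a function as in the statement attains its boundary values throughout the open stripes. For a disc $B'=B'(a,\rho)$ put
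\[
b_{B'}(x):=\frac1\pi\arccot\frac{|x-a|^2-\rho^2}{2\rho x_n}\in(0,1).
\]
Up to the factor $1/\pi$, this is the polar angle of the $(x_1,x_n)$-plane composed with a M\"obius map, so it is $n$-harmonic. It equals $1$ on $B'$, and $0$ outside $\overline{B'}$ and at infinity.

Let $\overline w$ be the supremum of the $n$-subharmonic functions $v\le1$ with $v\le0$ on the open stripes of value $0$. Let $\underline w$ be the infimum of the $n$-superharmonic functions $v\ge0$ with $v\ge1$ on the open stripes of value $1$. Both are $n$-harmonic. By comparison, both lie between $b_{B_1'}$ and $1-b_{B_0'}$ whenever $B_i'$ is a disc in a stripe of value $i$. So both have the required boundary values, and every function as in the statement lies between them. By construction they depend only on $(x_1,x_n)$ and are $1$-periodic in $x_1$.

Take $B_0'$ and $B_1'$ of equal radius and tangent at a point of an edge. The formula shows that $1-b_{B_0'}-b_{B_1'}\to0$ as $x$ approaches this point within the $(x_1,x_n)$-plane through it. Hence $\overline w-\underline w\to0$ uniformly as $x_n\to0$. Now test the difference of the two equations, over one period, with $\zeta(x_n)(\overline w-\underline w-\eta)^+$, where $\eta>0$ and $\zeta$ cuts off between the heights $h$ and $2h$. Both gradients are bounded by $C/x_n$, so the term containing $\zeta'$ is $O(h^{1-n})$. Strict monotonicity of $\xi\mapsto|\xi|^{n-2}\xi$ gives $(\overline w-\underline w-\eta)^+=0$. Thus $\overline w=\underline w=:w_\theta$.

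By periodicity and the gradient bound, $w_\theta$ oscillates by at most $C/h$ on $\{x_n=h\}$. By \eqref{eq:decay} with $r\to\infty$, the same holds on $\{x_n\ge h\}$. This proves \eqref{eq:tail}. Compactness and uniqueness show that $w_\theta$ depends continuously on $\theta$, and then so does $\tau(\theta)$ by \eqref{eq:tail}.
\end{proof}

\subsection{Blocks}\label{subs:blocks}
Fix $\kappa\in(0,1/3)$. Choose an integer $N$ such that every $t\in[0,1]$ admits $\theta(t)\in\Theta:=\{0,1/N,\dots,1\}$ with
\begin{equation}\label{eq:round}
|\tau(\theta(t))-t|\le\kappa .
\end{equation}
Fix also charts $\Phi_U,\Phi_V$ and an open cube $W\subset\R^m$ such that $g$ is defined and quasisymmetric on a larger concentric cube. We write $g_U:={\rm id}$ and $g_V:=g$.

The next definition describes a small arrangement of electrodes that pulls solutions towards the value $\tau(\theta)$ in both domains.

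\begin{Definition}[Block]
Let $R\subset\overline W$ be a closed cube and $c\in(0,1)$. A \emph{$c$-block} in $R$ is a finite family of disjoint closed cubes $Q\subset R$, with labels $\sigma_Q(\theta)\in\{0,1\}$ for $\theta\in\Theta$, such that for each $D\in\{U,V\}$ there are $y\in\R^m$ and $\rho\ge c\diam g_D(R)$ with the following properties.
\begin{enumerate}
\item[(i)] All the sets $g_D(Q)$ lie in $B'(y,\rho)$. Moreover $B'(y,5\rho)\subset g_D(R)$, and $\Phi_D$ is defined on $B(y,5\rho)$.
\item[(ii)] Let $\theta\in\Theta$ and $s\ge\tau(\theta)+\kappa$. Let $u\colon B^+(y,5\rho)\to[0,1]$ be a $\Phi_D$-solution that equals $\sigma_Q(\theta)$ in the interior of each $g_D(Q)$. If
\[
u\le s\ \text{ on }B'(y,5\rho)\setminus\textstyle\bigcup_Qg_D(Q),\qquad u\le s+c\ \text{ on }S^+(y,4\rho),
\]
then $u\le s$ on $S^+(y,2\rho)$ and $u(y+3\rho e_n)\le s-c$.
\item[(iii)] Property (ii) also holds with $1-\sigma_Q(\theta)$ and $1-\tau(\theta)$ in place of $\sigma_Q(\theta)$ and $\tau(\theta)$.
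\end{enumerate}
\end{Definition}

\begin{Proposition}[Existence of blocks]\label{prop:blocks}
There is $c>0$ such that every closed cube $R\subset\overline W$ of side at most $c$ contains a $c$-block.
\end{Proposition}

\begin{proof}
{\sc Step 1}: reduction to a flat situation. For $a\in\R^m$ and $r,d>0$, we rescale the triple $(g,\Phi_U,\Phi_V)$ to
\[
\Big(\frac{g(a+r\,\cdot)-g(a)}{d},\ \frac{\Phi_U(a+r\,\cdot)-\Phi_U(a)}{r},\ \frac{\Phi_V(g(a)+d\,\cdot)-\Phi_V(g(a))}{d}\Big).
\]
This preserves the bi-Lipschitz constant $\Lambda$ and the notion of a $c$-block.

Suppose that there are cubes $R_k$, with centers $a_k$ and sides $r_k\le1/k$, that contain no $(1/k)$-block. Rescale with $a_k$, $r_k$, and $d_k:=\diam g(R_k)$. A subsequence converges locally uniformly to a triple $(g',\Phi_U',\Phi_V')$, where $g'$ is a quasiconformal map of $\R^m$ and the $\Phi'_D$ are bi-Lipschitz maps of $\R^n$. For almost every $p\in(-\frac12,\frac12)^m$, the map $g'$ has an invertible differential $L$ at $p$, and the restrictions of $\Phi_U'$ and $\Phi_V'$ to $\R^m$ are differentiable at $p$ and $g'(p)$, respectively. Rescale again at such a point with $r=d=\lambda_i\to0$. A subsequence converges to a triple $(L,\Psi_U,\Psi_V)$ in which the bi-Lipschitz maps $\Psi_D$ are linear on $\R^m$.

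We claim that there are a cube $R_0$ and $c_0>0$ such that every triple with constant $\Lambda$ that is close enough to $(L,\Psi_U,\Psi_V)$ on a large ball has a $c_0$-block in $R_0$. Granting this, fix a large $i$. For all large $k$, the cube $a_k+r_k(p+\lambda_iR_0)\subset R_k$ then contains a $c_0$-block. By quasisymmetry this is a $c$-block in $R_k$ with $c$ independent of $k$, a contradiction.

\smallskip
{\sc Step 2}: the flat triple. For $j\ge2$, divide $Q_0:=[0,1]^m$ into cubes of side $1/(jN)$ and shrink each about its center by the factor $1-1/j$. Label each cube by the value of $\chi_\theta(j\,\cdot)$ on it, and call the result $G_j$. Take $y=0$. Choose $\rho$ with $Q_0\cup LQ_0\subset B'(0,\rho/2)$, and $R_0$ with $B'(0,6\rho)\subset R_0\cap LR_0$. Then (i) and the lower bound on $\rho$ hold for all nearby triples and small $c_0$.

We prove that for every large $j$ property (ii) holds for nearby triples and small $c_0$, with $D=V$ and a fixed $\theta$. The finitely many other cases of (ii) and (iii) are identical. We may assume $s\le2$, since otherwise there is nothing to prove.

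Let $\cK_j$ be the set of pairs $(u,s)$ that satisfy the hypotheses of (ii) for the flat triple and the family $G_j$, with $c=0$. Let $(u,s)$ be a limit of pairs $(u_j,s_j)\in\cK_j$ along a subsequence. We first show that
\begin{equation}\label{eq:flat}
u=\tau(\theta)\quad\text{in the interior of }LQ_0 .
\end{equation}
The set $\Psi_V(\HH)$ is a half-space, which after a rotation we take to be $\HH$. Then $A:=\Psi_V\circ L$ is a linear automorphism of $\R^m$. Hence $\chi_\theta\circ A^{-1}=\chi_\theta\circ S$ for a similarity $S$ of $\HH$. Let $\tilde u_j:=u_j\circ\Psi_V^{-1}$, and let $z_j\in\R^m$ converge to an interior point of $AQ_0$. Every limit of the $n$-harmonic functions $\tilde u_j(z_j+\cdot/j)$ has a translate of $\chi_\theta\circ S$ as its boundary values, outside a grid of hyperplanes. By Lemma \ref{lem:stripes} it is a translate of $w_\theta\circ S$. Therefore, for each $h>0$,
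\[
\limsup_{j\to\infty}|\tilde u_j(z+he_n/j)-\tau(\theta)|\le C/h,
\]
locally uniformly for $z$ in the interior of $AQ_0$. Apply \eqref{eq:decay} above the height $h/j$, and let first $j\to\infty$ and then $h\to\infty$. This gives \eqref{eq:flat}.

By \eqref{eq:flat} and Lemma \ref{lem:thin}, we have $u\le s$ on the whole boundary of $B^+(0,4\rho)$. Since $\tau(\theta)<s$, the strong maximum principle gives $u<s$ inside. Take $M,\delta$ from Lemma \ref{lem:pos} and set
\[
\Sigma:=\{x\in\HH:\tfrac32\rho\le|x|\le3\rho\},\qquad\Sigma':=\Sigma\cap\{x_n\ge\delta\rho/4\}.
\]
The sequence $(u_j,s_j)$ was arbitrary and $\Sigma'$ is compact. So there is $\mu>0$ such that, for all large $j$ and all $(u,s)\in\cK_j$,
\begin{equation}\label{eq:shell}
s-u\ge2M\mu\ \text{ on }\Sigma',\qquad s-u\ge-\mu/2\ \text{ on }\Sigma .
\end{equation}
For the second inequality we also used \eqref{eq:decay}, which controls $(u-s)^+$ uniformly near the flat boundary of $\Sigma$.

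\smallskip
{\sc Step 3}: nearby triples. Fix such a $j$. Let the triple tend to the flat one and let $c_0\to0$. By compactness, pairs $(u,s)$ satisfying the hypotheses of (ii) accumulate only at elements of $\cK_j$. By \eqref{eq:shell} and \eqref{eq:decay}, for close triples and small $c_0$ all such pairs satisfy $s-u\ge M\mu$ on $\Sigma'$ and $s-u\ge-\mu$ on $\Sigma$. In particular $u(3\rho e_n)\le s-c_0$ if $c_0\le M\mu$. Let $x\in S^+(0,2\rho)$. If $x_n\ge\rho/4$, then $x\in\Sigma'$. Otherwise $B^+(x',\rho/4)\subset\Sigma$, and Lemma \ref{lem:pos} applies to $s-u$ in this half-ball. In both cases $u(x)\le s$. This proves the claim.
\end{proof}

\subsection{Superposition of scales}
A \emph{cell} is a subset of $X$ that is the image of a closed cube of $\R^m$ under a chart of $U$. A \emph{pattern} $P$ is a finite family of disjoint cells $Q$, each equipped with a point $z_Q\in X$ and a rule $\lambda_Q\colon[0,1]\to\{0,1\}$. Its \emph{mesh} is the largest diameter of the sets $Q\cup\{z_Q\}$.

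Let $\cH_D$ be the set of $n$-harmonic functions $D\to[0,1]$. With locally uniform convergence it is a compact metrizable space, and we fix a metric on it. Let $\phi\colon\partial U\to[0,1]$ be continuous and let $O\subset X$ be open. We say that $u\in\cH_D$ \emph{obeys $P[\phi]$ on $O$} if, for every cell $Q$ of $P$, it equals $\lambda_Q(\phi(z_Q))$ on $O\cap\operatorname{int}Q$.

\begin{Proposition}[Simultaneous approximation]\label{prop:approx}
Let $\mathcal F$ be a finite set of continuous functions $\partial U\to[0,1]$. There are patterns $P_k$, with mesh tending to zero, such that the following holds for all $\phi\in\mathcal F$ and $D\in\{U,V\}$. If $u_k\in\cH_D$ obeys $P_k[\phi]$ on $X$, then $u_k\to H_D\phi$ in $\cH_D$.
\end{Proposition}

\begin{proof}
Let $\ep\colon X\to[0,1]$ be upper semicontinuous. We say that a sequence of patterns $P_l$ with mesh tending to zero has \emph{accuracy $\ep$} if, for all $\phi\in\mathcal F$, both $D$, and all open $O\subset X$, every subsequential limit $u$ of functions $u_l\in\cH_D$ obeying $P_l[\phi]$ on $O$ satisfies
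\begin{equation}\label{eq:acc}
\phi(z)-\ep(z)\le u\le\phi(z)+\ep(z)\quad\text{at }z
\end{equation}
for every $z\in O$. It is enough to check this for $O$ in a countable base. Empty patterns have accuracy $1$.

Let $\kappa$ and $W$ be as in Subsection \ref{subs:blocks}. In Steps 1--3 we show that, if accuracy $\ep$ can be achieved, then so can
\begin{equation}\label{eq:improve}
\max\{\ep,3\kappa\}-c'\mathbf 1_{\Phi_U(W)},
\end{equation}
where $c'\in(0,\kappa)$ does not depend on $\ep$. This function is again upper semicontinuous.

\smallskip
{\sc Step 1}: the new patterns. For large $k$, divide $\overline W$ into $k^m$ equal cubes $R$ and choose a $c$-block in each, by Proposition \ref{prop:blocks}. The images under $\Phi_U$ of all the cubes of these blocks form a pattern $P_k^*$. To the cell coming from $Q\subset R$ we assign the image of the center of $R$ and the rule $t\mapsto\sigma_Q(\theta(t))$. Let $(P_l)$ have accuracy $\ep$. Let $P_{k,l}$ consist of $P_k^*$ and of those cells of $P_l$ that meet no cell of $P_k^*$.

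Given $\phi$, $D$, and $O$, let $\cS_k$ be the set of $u\in\cH_D$ that obey $P_k^*[\phi]$ on $O$ and satisfy \eqref{eq:acc} at all points of $O$ outside the cells of $P^*_k$. Each such point has a neighborhood in which no cell of $P_l$ is discarded once $l$ is large. Hence, as $l\to\infty$, functions obeying $P_{k,l}[\phi]$ on $O$ accumulate only in $\cS_k$. Since $\cH_D$ is compact, we can choose $l(k)\ge k$ so that all functions obeying $P_{k,l(k)}[\phi]$ on $O$ are within distance $1/k$ of $\cS_k$. We do this at once for all $\phi\in\mathcal F$, both $D$, and the first $k$ sets $O$ of the base.

To prove that $(P_{k,l(k)})$ has accuracy \eqref{eq:improve}, it is now enough to consider a limit $u$ of functions $u_k\in\cS_k$. Fix $z\in O$ and set
\[
s:=\phi(z)+\max\{\ep(z),3\kappa\}.
\]
We prove the upper bound at $z$. The lower bound follows by applying the same argument to $1-u_k$, with (iii) in place of (ii). If $z\notin\Phi_U(\overline W)$, then $u\le s$ at $z$ by \eqref{eq:decay} and upper semicontinuity. So let $z\in\Phi_U(\overline W)$. From here on we work in the chart $\Phi_D$.

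\smallskip
{\sc Step 2}: no accuracy is lost. Let $y_R,\rho_R$ be the center and the radius of the block in $R$, and put $d_R:=\diam g_D(R)$. By (i), the balls $B(y_R,5\rho_R)$ are pairwise disjoint. Define
\[
Z_k:=\bigcup_R\overline B(y_R,2\rho_R),\qquad \ell:=\lim_{r\to0}\ \limsup_{k\to\infty}\ \sup_{B^+(z,r)\setminus Z_k}u_k .
\]
Let $\eta>0$. For small $r$ and then large $k$, the following hold within $B(z,2r)$. We have $u_k\le\ell+\eta$ outside $Z_k$. We have $u_k\le s+\eta$ on the flat boundary outside the cells. Finally, by \eqref{eq:round}, the parameter $\theta$ used in each block satisfies $\tau(\theta)+\kappa\le s$.

We may therefore apply (ii) at the level $s':=\max\{s,\ell-c\}+\eta$ to every block whose ball $\overline B(y_R,2\rho_R)$ meets $B(z,r)$. It gives $u_k\le s'$ on $S^+(y_R,2\rho_R)$. Then \eqref{eq:decay} with $G=B^+(z,r)\setminus Z_k$ yields $\ell\le s'$. Letting $\eta\to0$, we find $\ell\le\max\{s,\ell-c\}$, that is, $\ell\le s$. As the heights of the sets $Z_k$ tend to zero, $u\le s$ at $z$.

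\smallskip
{\sc Step 3}: accuracy is gained in $W$. Let $z\in g_D(W)$, and take $r$ so small that also $B'(z,2r)\subset g_D(W)$. By Step 2 we have $s'=s+\eta$. Thus $v_k:=s+\eta-u_k$ is nonnegative in $B^+(z,2r)\setminus Z_k$, and (ii) gives $v_k(y_R+3\rho_Re_n)\ge c$ for the blocks considered above. Set
\[
Y_k:=\bigcup_Rg_D(R)\times[0,d_R].
\]
By quasisymmetry there is $C_1\ge1$ such that $d_{R'}\le C_1d_R$ whenever $R$ and $R'$ touch. Hence each $x\in\partial Y_k\cap B^+(z,r/2)$ satisfies $x'\in g_D(R)$ and $d_R\le x_n\le C_1d_R$ for some $R$. In particular $|x-y_R|\le\sqrt2\,x_n$. Both $x$ and $y_R+3\rho_Re_n$ lie in the truncated cone
\[
\Gamma:=\{\xi:\ |\xi-y_R|<2\xi_n,\ \ 2\rho_R<|\xi-y_R|<2C_1d_R\},
\]
at a distance from $\partial\Gamma$ comparable to $d_R$, since $cd_R\le\rho_R\le d_R/10$. This cone misses $Z_k$. Indeed, for $R'\ne R$ we have $|y_R-y_{R'}|\ge5\rho_{R'}$, so that $\xi_n\le\frac25|\xi-y_R|$ on $\overline B(y_{R'},2\rho_{R'})$.

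Harnack's inequality in $\Gamma$ now gives $v_k(x)\ge c'$. Here $c'>0$ depends only on $n$, $\Lambda$, $c$, and $C_1$, and we may decrease it so that $c'<\kappa$. Apply \eqref{eq:decay} with $G=B^+(z,r/2)\setminus Y_k$, whose boundary in $B(z,r/2)$ consists of such points $x$, and let $k\to\infty$. We obtain $u\le s+\eta-c'$ at $z$. Since $\eta$ is arbitrary, accuracy \eqref{eq:improve} is achieved.

\smallskip
{\sc Step 4}: conclusion. Let $X_k$ be an increasing sequence of compact sets whose interiors exhaust $X$. Cover $X_k$ by finitely many sets $\Phi_U(W)$, and fix $\kappa=1/(4k)$. The operation \eqref{eq:improve} never increases $\max\{\ep,3\kappa\}$. Applying it finitely many times for each $W$, we reach an accuracy that is at most $1/k$ on $X_k$. As in Step 1, the resulting sequence contains a pattern $P_k$ of mesh at most $1/k$ such that every function obeying $P_k[\phi]$ on $X$ is within distance $1/k$ of an element of $\cH_D$ whose boundary values on $X_k$ differ from $\phi$ by at most $1/k$. By \eqref{eq:decay}, every limit of such functions equals $\phi$ on $X$, and so it is $H_D\phi$.
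\end{proof}

\section{From capacities to boundary energies}\label{sec:energy}

We first join the cells of a pattern into two plates, in such a way that a change of label has only a local effect.

\begin{Lemma}[Joining the cells]\label{lem:join}
Let $Q_1,\dots,Q_q$ be cells with disjoint open neighborhoods $O_1,\dots,O_q\subset X$. There are elementary condensers $F(\sigma)$, $\sigma\in\{0,1\}^q$, such that $Q_j\subset F_{\sigma_j}(\sigma)$ for all $j$, and such that $F(\sigma)$ and $F(\sigma')$ coincide outside $\bigcup\{O_j:\sigma_j\neq\sigma_j'\}$.
\end{Lemma}

\begin{proof}
We treat each component of $X$ separately, so assume that $X$ is connected. The homeomorphism group of a connected manifold of dimension at least two is $q$-transitive. Hence there is an embedding $\psi\colon\R^m\to X$ that sends $je_1$ to the center of $Q_j$. Choose $\rho\in(0,1/6)$ with $\psi(je_1+[-3\rho,3\rho]^m)\subset O_j$. Consider the bars and teeth
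\[
[0,q+1]\times\pm[2\rho,3\rho]\times[-\rho,\rho]^{m-2},\qquad[j-\rho,j+\rho]\times\pm[-\rho,2\rho]\times[-\rho,\rho]^{m-2}.
\]
Plate $1$ consists of the bar with sign $+$ and the teeth with sign $+$ for which $\sigma_j=1$. Plate $0$ consists of the bar with sign $-$ and the teeth with sign $-$ for which $\sigma_j=0$. These two combs are disjoint. Pushing the teeth back into the bars, we see that a homeomorphism of $\R^m$ takes them to two balls. Map the combs into $X$ by $\psi$. Then apply a homeomorphism of $X$, independent of $\sigma$ and equal to the identity outside $\bigcup_jO_j$, that within each $O_j$ stretches $\psi(je_1+[-\rho,\rho]^m)$ radially over $Q_j$.
\end{proof}

The capacities of these condensers may diverge as the mesh tends to zero. The divergent part is local, and it drops out of a mixed second difference.

\begin{Proposition}[Cancellation]\label{prop:cancel}
Let $K_1,K_2\subset\partial D$ be disjoint compact sets. For $i,j\in\{0,1\}$, let $F^{ij}_k$ be condensers with plates in $X$ and let $\phi^{ij}$ be continuous with $E_D(\phi^{ij})<\infty$. Assume that a change of $i$ affects $F_k^{ij}$ and $\phi^{ij}$ only within $K_1$, and that a change of $j$ affects them only within $K_2$. If the potentials $u_k^{ij}$ converge to $H_D\phi^{ij}$ locally uniformly in $D$, then
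\[
\lim_{k\to\infty}\sum_{i,j}(-1)^{i+j}\capacity(F_k^{ij};D)=\sum_{i,j}(-1)^{i+j}E_D(\phi^{ij}).
\]
\end{Proposition}

\begin{proof}
Exchanging the two values of $j$ reverses both signs. It is therefore enough to bound the upper limit of the left-hand sum by the right-hand side.

Let $\chi,\zeta\colon\R^n\to[0,1]$ be smooth, with $\chi=1$ near $K_1$, $\chi=0$ near $K_2$, $\zeta=0$ near $K_1\cup K_2$, and $\zeta=1$ on the support of $\nabla\chi$. Omitting $k$, put
\[
v:=u^{10},\qquad w:=u^{01},\qquad h:=v-w,\qquad G:=|\nabla v|+|\nabla w| .
\]
The function $v':=\chi v+(1-\chi)w$ is admissible for $F^{11}$, and $w':=\chi w+(1-\chi)v$ is admissible for $F^{00}$. Write $\nabla v'=a+h\nabla\chi$ and $\nabla w'=b-h\nabla\chi$. By convexity $|a|^n+|b|^n\le|\nabla v|^n+|\nabla w|^n$. Also $|a-b|\le|\nabla h|$ and $|h|\le1$. Taylor's formula thus gives
\begin{equation}\label{eq:error}
\begin{aligned}
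\Xi&:=|\nabla v'|^n+|\nabla w'|^n-|\nabla v|^n-|\nabla w|^n\\
&\phantom{:}\le C\,\mathbf 1_{\{\zeta=1\}}\big(G^{n-2}|h||\nabla h|+G^{n-2}h^2+1\big).
\end{aligned}
\end{equation}

{\sc Step 1}: the error does not concentrate. Set
\[
I:=\int_D\zeta^nG^{n-2}|\nabla h|^2\dd x,\qquad J:=\int_D\zeta^nG^nh^2\dd x .
\]
Both are finite. Outside $K_1\cup K_2$ the condensers coincide, so $\zeta h$ vanishes quasieverywhere on the plates of both $F^{10}$ and $F^{01}$. Test the Euler--Lagrange equations of $v$ and $w$ with $\zeta^nh$ and subtract. We use the inequalities
\begin{gather*}
\big(|\nabla v|^{n-2}\nabla v-|\nabla w|^{n-2}\nabla w\big)\cdot\nabla h\ge C^{-1}G^{n-2}|\nabla h|^2,\\
\big||\nabla v|^{n-2}\nabla v-|\nabla w|^{n-2}\nabla w\big|\le CG^{n-2}|\nabla h|,
\end{gather*}
together with those of Young and H\"older, and find
\[
I\le C\int_D\zeta^{n-2}G^{n-2}h^2\dd x\le CJ^{(n-2)/n}.
\]
Next test the equation of $v$ with $\zeta^nh^2v$ and that of $w$ with $\zeta^nh^2w$, and add. This gives
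\[
J\le C\int_D\big(\zeta^nG^{n-1}|h||\nabla h|+\zeta^{n-1}G^{n-1}h^2\big)\dd x\le CJ^{1/2}I^{1/2}+CJ^{(n-1)/n}.
\]
Hence $J\le CJ^{(n-1)/n}$, so $I$ and $J$ are bounded independently of $k$. For measurable $S\subset D$, H\"older's inequality gives $\int_S\zeta^{n-2}G^{n-2}h^2\dd x\le J^{(n-2)/n}|S|^{2/n}$. With \eqref{eq:error} and the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{eq:ui}
\int_S\Xi\dd x\le C|S|^{1/n}\quad\text{uniformly in }k .
\end{equation}

{\sc Step 2}: passage to the limit. Let $\psi_0,\psi_1\in C_c^\infty(D)$ be supported in a compact set $K\subset D$. We use $v'+\psi_1$ and $w'+\psi_0$ as competitors. By \eqref{eq:ui}, the alternating sum of the capacities is at most
\[
\int_K\big(|\nabla(v'+\psi_1)|^n+|\nabla(w'+\psi_0)|^n-|\nabla v|^n-|\nabla w|^n\big)\dd x+C|D\setminus K|^{1/n}.
\]
On $K$ the potentials converge in $C^1$. Let $\bar v',\bar w'$ be the limits of $v',w'$. Letting $k\to\infty$ and then $K\uparrow D$, we bound the upper limit by
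\[
\int_D|\nabla(\bar v'+\psi_1)|^n\dd x+\int_D|\nabla(\bar w'+\psi_0)|^n\dd x-E_D(\phi^{10})-E_D(\phi^{01}).
\]
The functions $\bar v'$ and $\bar w'$ are competitors for $E_D(\phi^{11})$ and $E_D(\phi^{00})$. They differ from the minimizers by elements of $W_0^{1,n}(D)$. Taking the infimum over $\psi_0$ and $\psi_1$ ends the proof.
\end{proof}

\begin{Proposition}[Equality of the energies]\label{prop:energy}
Let $\phi$ be a Lipschitz function on $\partial V$ that vanishes near $0$ if $0\in\partial V$. Then $E_U(\phi)=E_V(\phi)$.
\end{Proposition}

\begin{proof}
Put $\Delta:=E_U-E_V$ on the functions for which both energies are finite.

\smallskip
{\sc Step 1}: $\Delta$ is local. Let $\xi_1,\xi_2\in C(\partial U)$ have finite energies and disjoint supports. Let $K_1,K_2$ be disjoint compact neighborhoods of these supports. Choose $t>0$ so small that the four functions $\phi^{ij}:=\frac12+t(i\xi_1+j\xi_2)$ take values in $[0,1]$, and let $P_k$ be the patterns given by Proposition \ref{prop:approx} for them. Apply Lemma \ref{lem:join} to the cells of $P_k$, with neighborhoods whose diameters tend to zero. The labels $\lambda_Q(\phi^{ij}(z_Q))$ then define elementary condensers $F_k^{ij}$.

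A change of $i$ can alter the label of $Q$ only if $\xi_1(z_Q)\ne0$. So for large $k$ it affects the condenser only within $K_1$, and likewise for $j$ and $K_2$. In either domain, the potential of $F_k^{ij}$ obeys $P_k[\phi^{ij}]$ on $X$, and hence converges to $H_D\phi^{ij}$. By (a), the capacities in $U$ and in $V$ agree. Proposition \ref{prop:cancel} therefore gives $\sum_{i,j}(-1)^{i+j}\Delta(\phi^{ij})=0$, that is,
\begin{equation}\label{eq:local}
\Delta(\xi_1+\xi_2)=\Delta(\xi_1)+\Delta(\xi_2).
\end{equation}

{\sc Step 2}: a fractional bound. Let $K\subset X$ be a compact neighborhood of the support of $\phi$. Let $\xi$ be continuous and vanish wherever $\phi$ does. Gagliardo's extension theorem \cite{Gag}, applied in finitely many charts, gives
\begin{equation}\label{eq:gag}
E_D(\xi)\le C\int_K|\xi|^n+C\int_K\int_K\frac{|\xi(x)-\xi(y)|^n}{|x-y|^{2m}},
\end{equation}
where distance and surface measure are those of $\partial D$. For $\xi=\phi$ the right-hand side is finite. This is clear if $D=V$. If $D=U$, then in charts $\phi$ is a Lipschitz function of $g$, so it belongs to $W^{1,m}\cap C^{0,\beta}$ for some $\beta>0$. Locally, then, $\int|\phi(x+h)-\phi(x)|^{m+1}\dd x\le C|h|^{m+\beta}$, and $|h|^{\beta-m}$ is integrable near the origin of $\R^m$.

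\smallskip
{\sc Step 3}: slicing. For an interval $A\subset\R$ put $\phi_A:=\int_0^\phi\mathbf 1_A(t)\dd t$. By \eqref{eq:gag} and dominated convergence, $E_D(\phi_A)$ is finite and tends to zero with $|A|$. If $A$ and $A'$ are at positive distance, then $\phi_A$ and $\phi_{A'}$ have disjoint supports after suitable constants are added. So \eqref{eq:local} applies to them. Since $E_D^{1/n}$ is a seminorm, \eqref{eq:local} extends by continuity to adjacent intervals.

Divide an interval containing $0$ and the range of $\phi$ into intervals $A$ of length $\eta$. By induction, $\Delta(\phi)=\sum_A\Delta(\phi_A)$. On the other hand, $\sum_A|\phi_A|^n\le\eta^{n-1}|\phi|$ and
\[
\sum_A|\phi_A(x)-\phi_A(y)|^n\le\min\big\{\eta^{n-1}|\phi(x)-\phi(y)|,\ |\phi(x)-\phi(y)|^n\big\}.
\]
By \eqref{eq:gag} and dominated convergence, $\sum_AE_D(\phi_A)\to0$ as $\eta\to0$, for both $D$. Hence $\Delta(\phi)=0$.
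\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to derive (c) from (a), in the normalization of Subsection \ref{subs:norm}. Let $f_1,\dots,f_n$ be the components of $f$. We define $u=(u_1,\dots,u_n)$ by $u_i:=H_Uf_i$ and show that $u$ is a M\"obius transformation.

\smallskip
{\sc Step 1}: the energy of $u$. For $\eta>0$, the map $\pi^\eta(y):=(1-\eta/|y|)^+y$ is $1$-Lipschitz and vanishes near $0$. By Proposition \ref{prop:energy}, its components satisfy
\[
E_U(\pi_i^\eta\circ f)=E_V(\pi^\eta_i)\le\int_V|\nabla\pi_i^\eta|^n\dd y\le|V| .
\]
As $\eta\to0$, the functions $H_U(\pi^\eta_i\circ f)$ converge uniformly to $u_i$. By lower semicontinuity,
\begin{equation}\label{eq:upper}
\int_U|\nabla u_i|^n\dd x\le|V|\qquad\text{for }i=1,\dots,n .
\end{equation}

{\sc Step 2}: the degree of $f$. For $y\notin\partial V$, let $\deg(y)$ be the Brouwer degree at $y$ of any continuous extension of $f$ to $\overline U$. It is constant on $V$, and it vanishes on the unbounded component $V_\infty$ of $\R^n\setminus\partial V$. Since $\partial V_\infty$ is not a single point, it contains $f(z)$ for some $z\in X$.

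Take charts at $z$ and $f(z)$, and let $U_0$ be the image under $\Phi_U$ of a small half-ball centered at $\Phi_U^{-1}(z)$. By Tietze's theorem we can choose an extension $\tilde f$ that equals the embedding $\Phi_V\circ(g\times{\rm id})\circ\Phi_U^{-1}$ on $\overline{U_0}$. This extension omits the value $f(z)$ on the boundary of $U_1:=U\setminus\overline{U_0}$. So its degree on $U_1$ is constant near $f(z)$. Near the same point, its degree on $U_0$ is $\pm1$ in $V$ and $0$ in $V_\infty$. By additivity, $\deg=\pm1$ on $V$. After reflecting $V$ in a hyperplane through $0$ if necessary, $\deg=1$ on $V$.

The degree formula for continuous $W^{1,n}$ maps \cite[Chapter 5]{FG} now gives
\begin{equation}\label{eq:degree}
\int_U\psi(u)\det\nabla u\dd x=\int_V\psi\dd y\qquad\text{for all }\psi\in C_c(V).
\end{equation}
If $0\in\partial U$, then $u$ might be discontinuous there. In that case we first apply the formula to $\zeta_ku$, where the $\zeta_k$ are logarithmic cut-offs vanishing near $0$. These maps are continuous on $\overline U$ and converge to $u$ in $W^{1,n}$. Their boundary values converge uniformly to $f$, because $f(0)=0$. So \eqref{eq:degree} follows in the limit.

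\smallskip
{\sc Step 3}: the case of equality. Let $\psi$ increase to $1$ in \eqref{eq:degree}. By Hadamard's inequality, the inequality of arithmetic and geometric means, and \eqref{eq:upper},
\[
|V|\le\int_U(\det\nabla u)^+\dd x\le\int_U\prod_{i=1}^n|\nabla u_i|\dd x\le\frac1n\sum_{i=1}^n\int_U|\nabla u_i|^n\dd x\le|V| .
\]
Equality holds throughout. Hence $\nabla u$ is almost everywhere a nonnegative multiple of a rotation, and $u$ is not constant. By Liouville's theorem in the form due to Gehring and Reshetnyak \cite[Theorem 5.1.1]{IM}, a nonconstant $W^{1,n}_{\rm loc}$ map with this property on a domain of $\R^n$, $n\ge3$, is the restriction of a M\"obius transformation $\cM$.

We have $\cM=f$ on $X$, and by density on $\partial U$. Thus $\cM(U)$ is a bounded domain with boundary $\partial V$, and so it is a component of $\R^n\setminus\partial V$. By \eqref{eq:degree} it meets $V$. Therefore $\cM(U)=V$. Undoing the normalization gives (c). \qed

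\end{document}
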